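\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Existence and uniqueness of Poisson structures for lifts and periodic reductions of the ABS equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the lifts of all the equations $H_1$--$H_3$ and $Q_1$--$Q_4$ are Poisson maps, that their three-leg brackets are Sklyanin brackets, and that their transfer maps are Liouville integrable in every dimension. For $Q_4$ and $n\geq3$, we find all rational Poisson structures preserved by the $(n,n)$ periodic reduction and by the non-trivial transfer maps with $n$ sites. There is only one, up to a constant factor and terms built from the flows of the integrals. This fails for the $(2,2)$ reduction.
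\end{abstract}

\section{Introduction}

Three-dimensional (3D) consistency provides a quad-graph equation with a Lax matrix \cite{BS}, and it is the property behind the classification of Adler, Bobenko and Suris (ABS) \cite{ABS}. Two families of maps are attached to each ABS equation: its staircase periodic reductions \cite{PNC}, and the transfer maps \cite{Ves} of its lift to a Yang-Baxter (YB) map \cite{PT}. The monodromy matrix supplies integrals of these maps, but a Poisson structure has to be found separately.

Kouloukas and Tran \cite{KT} found such structures in dimension four. From the three-leg forms they obtained two symplectic forms for each $(2,2)$ reduction, and one for each lift other than that of $Q_4$, where their structure is not preserved. For $H_1$ and $Q_1^{\delta=0}$ they noticed that the same bracket comes from the Sklyanin bracket. They asked for the reason, and whether their structures extend to higher reductions.

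In higher dimensions, the sum of their two forms extends to every period \cite{ABS}. Poisson structures and integrability have been studied for reductions of KdV type \cite{HKQT,TKQ}, for cross-ratio dynamics \cite{AFIT} and for YB maps with binomial Lax matrices \cite{KP}. The equation $Q_4$ is known to be related to the Sklyanin lattice and to the elliptic Toda lattices \cite{Ad,AS}, whose $r$-matrices are computed in \cite{MZ}. None of these works determines all the invariant Poisson structures of a reduction. In the smooth category, an integrable system has an infinite-dimensional family of them \cite{Bog}.

The main result of this paper is a complete list of the invariant rational Poisson structures for $Q_4$ in every dimension $2n\geq6$, for the reductions and for the non-trivial transfer maps (Theorem \ref{main}). It shows that the second structure of \cite{KT} has no rational analogue beyond $n=2$. The proof combines the spectral curve method \cite{BNR,HM} with the cubic condition of Donagi and Markman \cite{DM}; the new step is to show that the cubic admits only one solution of this condition. We also settle the case of the lifts for the whole list. All of them, including $Q_4$, are Poisson with respect to a Sklyanin bracket, whose $r$-matrix is the biquadratic attached to a diagonal of the quadrilateral (Theorem \ref{skl}). All their transfer maps are Liouville integrable (Theorem \ref{liouville}), although for $H_1$, $H_2$, $H_3$ the monodromy matrix gives only about half of the integrals.

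Section 2 contains the definitions. We derive the Poisson structures from three-leg forms in section 3 and identify them with Sklyanin brackets in section 4. Section 5 deals with integrability and section 6 with the classification for $Q_4$. Section 7 summarises the results, and two longer arguments are given in the appendices.

\section{Lattice equations, lifts and periodic reductions}

\subsection{The ABS equations and their Lax matrices}

We consider the equations $Q(w,w_1,w_2,w_{12};\alpha,\beta)=0$, where $\delta\in\{0,1\}$ and $Q$ is one of
\begin{align*}
H_1:\ &(w-w_{12})(w_1-w_2)+\beta-\alpha,\\
H_2:\ &(w-w_{12})(w_1-w_2)+(\beta-\alpha)(w+w_1+w_2+w_{12}+\alpha+\beta),\\
H_3:\ &\alpha(ww_1+w_2w_{12})-\beta(ww_2+w_1w_{12})+\delta(\alpha^2-\beta^2),\\
Q_1:\ &\alpha(w-w_2)(w_1-w_{12})-\beta(w-w_1)(w_2-w_{12})+\delta\alpha\beta(\alpha-\beta),\\
Q_2:\ &Q_1^{\delta=0}+\alpha\beta(\alpha-\beta)(w+w_1+w_2+w_{12}-\alpha^2+\alpha\beta-\beta^2),\\
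Q_3:\ &p(ww_1+w_2w_{12})-q(ww_2+w_1w_{12})-r(ww_{12}+w_1w_2)+\delta pqr,\\
Q_4:\ &p(ww_1+w_2w_{12})-q(ww_2+w_1w_{12})-r(ww_{12}+w_1w_2)+pqr(1+ww_1w_2w_{12}).
\end{align*}
Here $(p,q,r)=(S(\alpha),S(\beta),S(\alpha-\beta))$, with $S=\sin$ for $Q_3$ and $S=\sqrt{k}\,\sn$, $k^2\neq0,1$, for $Q_4$ \cite{Hie}. These equations are 3D consistent and have the symmetries of the square. By Proposition 5 of \cite{ABS},
\[
Q_{w_2}Q_{w_{12}}-QQ_{w_2w_{12}}=\kappa(\alpha,\beta)\,h(w,w_1;\alpha),
\]
where $\kappa$ is antisymmetric and $h$ is symmetric in $w,w_1$. Explicitly,
\[
\begin{array}{l|l|l}
 &\kappa&h\\ \hline
H_1&\alpha-\beta&1\\
H_2&2(\alpha-\beta)&w+w_1+\alpha\\
H_3&\beta^2-\alpha^2&ww_1+\delta\alpha\\
Q_1&\alpha\beta(\alpha-\beta)&\big((w-w_1)^2-\delta\alpha^2\big)/\alpha\\
Q_2&\alpha\beta(\alpha-\beta)&\big((w-w_1)^2-2\alpha^2(w+w_1)+\alpha^4\big)/\alpha\\
Q_3&pqr&\big(w^2+w_1^2-2ww_1\cos\alpha-\delta p^2\big)/p\\
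Q_4&pqr&\big(w^2+w_1^2-2ww_1\cn\alpha\dn\alpha-p^2(1+w^2w_1^2)\big)/p
\end{array}
\]
We define the symmetric biquadratic $g$ of the diagonal by
\[
Q_{w_1}Q_{w_2}-QQ_{w_1w_2}=\kappa(\alpha,\beta)\,g(w,w_{12};\alpha,\beta).
\]
Throughout, every lattice parameter satisfies $\alpha\neq0$ for $H_3,Q_1,Q_2$, and $S(\alpha)\neq0,\infty$ for $Q_3,Q_4$. For any two different lattice parameters, $\kappa(\alpha,\beta)\neq0,\infty$. No other genericity of the parameters is assumed.

Write $Q(x,y,z,z_1;\alpha,\lambda)=Azz_1+Bz+Cz_1+D$. The M\"obius map $z\mapsto z_1$ has the matrix
\[
L(x,y;\alpha,\lambda)=\begin{pmatrix}-B&-D\\A&C\end{pmatrix},\qquad \det L=-\kappa(\alpha,\lambda)h(x,y;\alpha).
\]
We identify $z$ with the line spanned by $(z,1)^T$, and we often omit $\lambda$. The matrix $\hat L=L/\sqrt h$ has a determinant independent of $x,y$. By 3D consistency, $Q=0$ implies
\begin{equation}\label{laxquad}
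\hat L(w_2,w_{12};\alpha)\hat L(w,w_2;\beta)=\pm\hat L(w_1,w_{12};\beta)\hat L(w,w_1;\alpha).
\end{equation}

\subsection{Lifts and their transfer maps}

A \emph{site} is a pair $(x,y)$ together with a parameter. The \emph{lift} of $Q$ \cite{PT} replaces two sites $(x_1,y_1;\alpha)$, $(x_2,y_2;\beta)$ by $(x_1,v;\beta)$, $(u,y_2;\alpha)$, where
\begin{equation}\label{lift}
Q(x_1,y_1,v,y_2;\alpha,\beta)=0,\qquad Q(x_1,x_2,u,y_2;\alpha,\beta)=0 .
\end{equation}
For $\alpha=\beta$ this is the identity.

Consider $N\geq2$ sites $(x_i,y_i;\alpha_i)$, with indices modulo $N$. A \emph{flip} applies the lift to the sites $i$, $i+1$, for some $i<N$. The \emph{shift} moves the first site to the last position. A \emph{transfer map} is a composition of flips, shifts and inverse shifts that restores the list $(\alpha_1,\dots,\alpha_N)$. It is a birational map of $\mathbb C^{2N}$.

Let $N_\alpha$ be the number of sites with parameter $\alpha$. Let $n_\alpha$ be the number of shifts that move such a site, an inverse shift counting as $-1$. We call the transfer map \emph{non-trivial} if the ratios $n_\alpha/N_\alpha$ are not all equal. Veselov's transfer maps \cite{Ves}, which carry one site around the chain, are non-trivial unless all the $\alpha_i$ coincide. So are the staircase transfer maps of \cite{KT}, in which two different parameters alternate.

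\subsection{Periodic reductions}

The $(n,n)$ \emph{periodic reduction} acts on $(x_1,\dots,x_{2n})$, with indices modulo $2n$, by
\begin{equation}\label{red}
Q(x_{2j+1},x_{2j},x_{2j}',x_{2j-1};\alpha,\beta)=0,\qquad
Q(x_{2j+2}',x_{2j+1},x_{2j+1}',x_{2j}';\alpha,\beta)=0 ,
\end{equation}
where $\alpha\neq\beta$. The edges $(x_{2j-1},x_{2j})$ carry $\beta$ and the edges $(x_{2j},x_{2j+1})$ carry $\alpha$, as in \cite{KT}.

\section{Poisson structure derived from three-leg forms}

We put
\[
\eta_\alpha(x,y)=\frac{dx\wedge dy}{h(x,y;\alpha)},\qquad
\gamma_{\alpha\beta}(x,y)=\frac{dx\wedge dy}{g(x,y;\alpha,\beta)} .
\]
The next lemma is the differential version of the three-leg form \cite{BS,ABS}. By symmetry, it can be centred at any vertex.

\begin{lemma}
On the hypersurface $Q=0$,
\begin{align}
\eta_\beta(w,w_2)-\eta_\alpha(w,w_1)&=\gamma_{\alpha\beta}(w,w_{12}),\label{leg}\\
\eta_\alpha(w,w_1)+\eta_\beta(w_1,w_{12})&=\eta_\beta(w,w_2)+\eta_\alpha(w_2,w_{12}).\label{closed}
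\end{align}
If $w$ and $w_{12}$ are kept fixed, then
\begin{equation}\label{flow}
\frac{dw_1}{h(w,w_1;\alpha)}=\frac{dw_2}{h(w,w_2;\beta)} .
\end{equation}
\end{lemma}

\begin{proof}
On $Q=0$, the products $Q_{w_2}Q_{w_{12}}$, $Q_{w_1}Q_{w_{12}}$, $Q_{w_1}Q_{w_2}$ are $\kappa h(w,w_1;\alpha)$, $-\kappa h(w,w_2;\beta)$, $\kappa g$. Dividing $dQ=0$ by $Q_{w_1}Q_{w_2}Q_{w_{12}}$ gives (\ref{flow}) and, after wedging with $dw$, (\ref{leg}). The sum of (\ref{leg}) centred at $w$ and at $w_{12}$ is (\ref{closed}).
\end{proof}

\begin{proposition}\label{poisson}
For each of the equations, the flips and the shift preserve the symplectic form
\begin{equation}\label{omegalift}
\omega=\sum_{i=1}^N\eta_{\alpha_i}(x_i,y_i),\qquad\text{with bracket}\quad\{x_i,y_i\}=h_i:=h(x_i,y_i;\alpha_i).
\end{equation}
The flips preserve the monodromy matrix $T(\lambda)=\hat L_N\cdots\hat L_1$ up to sign, where $\hat L_i=\hat L(x_i,y_i;\alpha_i,\lambda)$. If $t=\tr T$, the products $t(\lambda)t(\mu)$ are rational integrals of every transfer map.
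\end{proposition}

\begin{proof}
We centre (\ref{leg}) at $x_1$ in the first equation of (\ref{lift}), and at $y_2$ in the second:
\[
\eta_\beta(x_1,v)-\eta_\alpha(x_1,y_1)=\gamma_{\alpha\beta}(x_1,y_2),\qquad
\eta_\beta(y_2,x_2)-\eta_\alpha(y_2,u)=\gamma_{\alpha\beta}(y_2,x_1).
\]
The right hand sides add up to zero, so $\omega$ is preserved.

Next we show that $L(u,y_2;\alpha)L(x_1,v;\beta)$ and $L(x_2,y_2;\beta)L(x_1,y_1;\alpha)$ define the same M\"obius map. For $x_2=y_1$ we have $u=v$, and this is (\ref{laxquad}). Now move $x_2$ for a time $s$ along the vector field $h(y_2,x_2;\beta)\partial_{x_2}$. By (\ref{flow}), $u$ moves for the time $s$ along $h(y_2,u;\alpha)\partial_u$. By (\ref{flow}) again, centred at $y_2$ in the equations that define the two left factors, both M\"obius maps are composed on the left with the time $s$ flow of $h(y_2,z;\lambda)\partial_z$. Hence they remain equal.

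The two normalised products have the same determinant, so they agree up to a sign independent of $\lambda$. The shift conjugates $T$ by $\hat L_1$.
\end{proof}

\begin{remark}
The function used for $Q_4$ in \cite{KT} is $s=-1/(S(\alpha)h)$. The factor $S(\alpha)$ does no harm in the $(2,2)$ reduction, where both terms of the form carry the same parameter. In the lift it gives the two sites different weights, which explains the failure reported there. The Lax representation of the lift of $Q_4$ is due to \cite{PT}.
\end{remark}

By (\ref{closed}), the reduction (\ref{red}) preserves the form of \cite{ABS},
\begin{equation}\label{omegared}
\omega=\sum_{j=1}^n\big(\eta_\beta(x_{2j-1},x_{2j})+\eta_\alpha(x_{2j},x_{2j+1})\big)
=-\sum_{j=1}^n\gamma_{\alpha\beta}(x_{2j},x_{2j}') ,
\end{equation}
where the second expression follows from (\ref{leg}). If $s_i$ is the value of $1/h$ on the edge $(x_i,x_{i+1})$, the Pfaffian of $\omega$ is $s_1s_3\cdots s_{2n-1}-s_2s_4\cdots s_{2n}$. For $Q_4$ and $n\geq2$ it is not identically zero, since the edges give distinct irreducible polynomials $h$.

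\section{The Sklyanin bracket derived from 3D consistency}

The matrix $\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$ generates the vector field $(b+2az-cz^2)\partial_z$. We call the polynomial $b+2az-cz^2$ its \emph{symbol}. In this way, elements of $sl_2\otimes sl_2$ correspond bijectively to biquadratic polynomials in two variables $z,w$.

\begin{theorem}\label{skl}
For each of the equations, let $\mathbf r(\lambda,\mu)\in sl_2\otimes sl_2$ have the symbol $-g(z,w;\lambda,\mu)$. Then the bracket $\{x,y\}=h(x,y;\alpha)$ satisfies
\begin{equation}\label{sklyanin}
\{\hat L(\lambda)\overset{\otimes}{,}\hat L(\mu)\}=[\mathbf r(\lambda,\mu),\hat L(\lambda)\otimes\hat L(\mu)] .
\end{equation}
Consequently, $\{t(\lambda),t(\mu)\}=0$ for any number of sites.
\end{theorem}

\begin{proof}
Consider a consistent cube in which the vertex $x$ has the neighbours $y,z,w$, along edges with parameters $\alpha,\lambda,\mu$. Let $z_1$, $w_1$, $x'$ be opposite to $x$ on the faces containing $(y,z)$, $(y,w)$, $(z,w)$, and let $y'$ be the last vertex. By (\ref{leg}),
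\[
\gamma_{\lambda\mu}(z,w)=\eta_\mu(z,x')-\eta_\lambda(z,x),\qquad
\gamma_{\lambda\mu}(z_1,w_1)=\eta_\mu(z_1,y')-\eta_\lambda(z_1,y).
\]
By (\ref{closed}),
\[
\eta_\lambda(y,z_1)-\eta_\lambda(x,z)=\eta_\alpha(z,z_1)-\eta_\alpha(x,y),\qquad
\eta_\mu(z_1,y')-\eta_\mu(z,x')=\eta_\alpha(x',y')-\eta_\alpha(z,z_1).
\]
Together these give
\[
\eta_\alpha(x,y)-\gamma_{\lambda\mu}(z,w)=\eta_\alpha(x',y')-\gamma_{\lambda\mu}(z_1,w_1).
\]
So the map $(x,y,z,w)\mapsto(x',y',z_1,w_1)$ preserves the bracket $\{x,y\}=h$, $\{z,w\}=-g$. In particular $\{z_1,w_1\}=-g(z_1,w_1)$, that is,
\begin{equation}\label{symbols}
h\Big(\frac{\partial z_1}{\partial x}\frac{\partial w_1}{\partial y}-\frac{\partial z_1}{\partial y}\frac{\partial w_1}{\partial x}\Big)
=g(z,w)\frac{\partial z_1}{\partial z}\frac{\partial w_1}{\partial w}-g(z_1,w_1).
\end{equation}

Put $G=\hat L(\lambda)\otimes\hat L(\mu)$. Since $\det\hat L$ is independent of $x$, the matrix $\hat L_x\hat L^{-1}$ is traceless, and its symbol at $z_1$ is $\partial z_1/\partial x$. The same holds for $y$. Thus the left hand side of (\ref{symbols}) is the symbol of $\{\hat L(\lambda)\overset{\otimes}{,}\hat L(\mu)\}G^{-1}$ at $(z_1,w_1)$. The right hand side is the symbol of $\mathbf r-G\mathbf rG^{-1}$. This proves (\ref{sklyanin}).

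As $\mathbf r$ does not depend on $\alpha$, the Leibniz rule gives (\ref{sklyanin}) for $T$. Its trace is the last statement.
\end{proof}

\begin{example}
For $H_1$ and $Q_1^{\delta=0}$ we have $g=-(z-w)^2/(\lambda-\mu)$. Then $\mathbf r=(\frac12-P)/(\lambda-\mu)$, where $P$ is the permutation matrix. These are the two cases found in \cite{KT}. For $Q_4$ we have $-g=h(z,w;\lambda-\mu)$, which gives Sklyanin's elliptic $r$-matrix \cite{Skl}, in agreement with \cite{Ad,AS}.
\end{example}

\section{Integrability}

It remains to count the independent integrals. We do this near points where the Lax matrices degenerate.

\begin{lemma}\label{pole}
Let $Z=\{\phi_1=\dots=\phi_l=0\}$, where the $\phi_j$ are part of a local coordinate system and $l\geq1$. Let $\Delta$ be $\phi_1\cdots\phi_l$ times a non-vanishing function. Let $\tau(\lambda)$ be meromorphic in $\lambda$, holomorphic in the coordinates, and not identically zero on $Z$. If $m$ zeros of $\tau$ are independent functions on $Z$, then $m+1$ of the functions $\tau(\lambda)\tau(\mu)/\Delta$ are independent.
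\end{lemma}

\begin{proof}
Choose $\lambda_0$ with $\tau(\lambda_0)\neq0$ at a generic point of $Z$. The ratios $\tau(\lambda)/\tau(\lambda_0)$ determine the zeros, so $m$ of them are independent on $Z$. Their common level set through that point is transversal to $Z$. On this level set $\Delta$ vanishes at the point, but not identically. Hence $\tau(\lambda_0)^2/\Delta$ is not constant on it.
\end{proof}

\begin{theorem}\label{liouville}
For each of the equations $H_1$--$H_3$, $Q_1$--$Q_4$ and every $N\geq2$, the transfer maps of the lift have $N$ common independent rational integrals, in involution with respect to (\ref{omegalift}). For $Q_1^{\delta=1}$, $Q_2$, $Q_3$ and $Q_4$, these can be chosen among the products $t(\lambda)t(\mu)$.
\end{theorem}

\begin{proof}
For $Q_1^{\delta=1}$, $Q_2$, $Q_3^{\delta=0}$, $Q_3^{\delta=1}$, $Q_4$, let $U(\xi)$ be $\xi$, $\xi^2$, $e^{i\xi}$, $\sin\xi$, $\sqrt k\,\sn\xi$ respectively. By the addition theorems, the roots of $h(U(\xi),\,\cdot\,;\alpha)$ are $U(\xi\pm\alpha)$, and they are distinct for generic $\xi$.

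For $x=U(\xi)$ and $y=U(\xi+\alpha)$, the matrix $L$ has rank one. If $z$ is its kernel, then $Q(x,y,z,z_1;\alpha,\lambda)$ vanishes for all $z_1$, so $h(x,z;\lambda)=0$. Similarly, its image $z_1$ satisfies $h(y,z_1;\lambda)=0$. At $\lambda=\alpha$ the polynomial $Q$ is proportional to $(x-z_1)(y-z)$, which fixes the signs:
\[
\ker L=U(\xi+\lambda),\qquad \operatorname{im}L=U(\xi+\alpha-\lambda).
\]
Let $Z$ be the set $x_i=U(\xi_i)$, $y_i=U(\xi_i+\alpha_i)$, defined locally by $h_1=\dots=h_N=0$, and let $\tau=\tr L_N\cdots L_1$. At a generic point of $Z$, the image of $L_i$ differs from the kernel of $L_{i+1}$ for generic $\lambda$, so $\tau\not\equiv0$. They coincide at $\lambda=(\xi_i+\alpha_i-\xi_{i+1})/2$, which is therefore a zero of $\tau$. For $i<N$ these zeros are independent. Lemma \ref{pole} with $\Delta=h_1\cdots h_N$ gives $N$ independent integrals, and they commute by Theorem \ref{skl}.

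For $Q_1^{\delta=0}$ we have $\hat L_i=\sqrt{\alpha_i}\,(\lambda-\alpha_i\Pi_i)$, where $\Pi_i$ is the projector with kernel $x_i$ and image $y_i$. We drop the constant factors. The coefficient of $\lambda^{N-1}$ in $T$ shows that $\sum\alpha_i\Pi_i$ is invariant. Its $(2,1)$ entry $J=-\sum\alpha_i/(x_i-y_i)$ generates the simultaneous translation of all variables. This conjugates $T$, so $J$ commutes with $t$. Now take $\Pi_1=\left(\begin{smallmatrix}1&0\\b&0\end{smallmatrix}\right)$ and $\Pi_i=\left(\begin{smallmatrix}1&c_i\\0&0\end{smallmatrix}\right)$ for $i\geq2$. Then $J=\alpha_1b$ and
\[
t=\lambda^N+\prod_{i=1}^N(\lambda-\alpha_i)+\alpha_1b\sum_{i=2}^N\alpha_ic_i\lambda^{i-2}\prod_{j>i}(\lambda-\alpha_j).
\]
The terms of the sum vanish to different orders at $\lambda=0$. Hence $J$ and the $N-1$ lowest coefficients of $t$ are independent.

The equations $H_1$, $H_2$, $H_3$ are treated in Appendix \ref{appH}.
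\end{proof}

\section{Classification of the Poisson structures for $Q_4$}

In this section $n\geq3$, and $\Phi$ is either the $(n,n)$ periodic reduction of $Q_4$ or a non-trivial transfer map of its lift with $N=n$ sites. We write $\omega$ for (\ref{omegared}) or (\ref{omegalift}), and $\pi$ for the corresponding Poisson bivector. Let $I_1,\dots,I_n$ be independent integrals obtained from the trace of the monodromy matrix (Theorem \ref{liouville} and Lemma \ref{diag}), and let $X_1,\dots,X_n$ be their Hamiltonian vector fields. We denote by $\mathcal K$ the field of all rational integrals of $\Phi$.

\begin{theorem}\label{main}
$a)$ Every element of $\mathcal K$ is an algebraic function of $I_1,\dots,I_n$.

$b)$ The rational 2-forms preserved by $\Phi$ are exactly
\[
b\,\omega+\sum_{i<j}c_{ij}\,dI_i\wedge dI_j,\qquad b,c_{ij}\in\mathcal K .
\]

$c)$ The rational Poisson structures preserved by $\Phi$ are exactly
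\[
b\,\pi+\sum_{i<j}c_{ij}\,X_i\wedge X_j,\qquad b\in\mathbb C,\quad c_{ij}\in\mathcal K ,
\]
where either $b=0$ or the form $\sum_{i<j}c_{ij}\,dI_i\wedge dI_j$ is closed.
\end{theorem}

\subsection{The monodromy matrix on the elliptic curve}

Let $\Lambda=2K\mathbb Z+iK'\mathbb Z$ and $E=\mathbb C/\Lambda$. In terms of Jacobi's theta functions, $S=H/\Theta$, and $\theta=H\Theta$ has simple zeros exactly on $\Lambda$. With $p=S(\alpha)$, $q=S(\lambda)$, $r=S(\alpha-\lambda)$,
\[
L=\begin{pmatrix}qx+ry&-p(xy+qr)\\p(1+qrxy)&-(qy+rx)\end{pmatrix}.
\]
From $S(\lambda+2K)=-S(\lambda)$ and $S(\lambda\pm iK')=1/S(\lambda)$ we obtain, with the Pauli matrices $\sigma_1,\sigma_3$,
\begin{equation}\label{quasi}
L(\lambda+2K)=-\sigma_3L(\lambda)\sigma_3,\qquad L(\lambda+iK')=-(qr)^{-1}\sigma_1L(\lambda)\sigma_1 .
\end{equation}

Let $V$ be the rank two bundle on $E$ with multipliers $\sigma_3$ and $e^{-\pi i\lambda/2K}\sigma_1$. A holomorphic endomorphism of $V$ is a constant matrix that commutes with $\sigma_1$ and $\sigma_3$, so it is scalar. By (\ref{quasi}), the entire function
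\[
\ell(x,y;\alpha,\lambda)=\Theta(\lambda)\Theta(\lambda-\alpha)L,\qquad \det\ell=p\,\theta(\lambda)\theta(\lambda-\alpha)h(x,y;\alpha),
\]
is a section of $\End V\otimes\mathcal L_\alpha$, for a line bundle $\mathcal L_\alpha$ of degree one. At $\lambda=0$ it has kernel $x$ and image $y$. At $\lambda=\alpha$ it has kernel $y$ and image $x$.

For the lifts we now use $\ell$ in place of $L$ in the definition of $T$. For the reduction we put
\[
T=\theta^{-n}\sqrt{s_1\cdots s_{2n}}\;\ell(x_{2n},x_1;\alpha)\cdots\ell(x_2,x_3;\alpha)\,\ell(x_1,x_2;\beta).
\]
The passage to the diagonals in the next lemma goes back to \cite{AS}.

\begin{lemma}\label{diag}
Up to a constant factor, the matrix $T(\lambda)$ of the reduction is the monodromy matrix of the $n$ sites $(x_{2j},x_{2j}';\alpha-\beta)$, evaluated at $\lambda-\beta$. The line $x_1$ is an eigenline of $T(0)$. There are $n$ independent products $t(\lambda)t(\mu)$.
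\end{lemma}

\begin{proof}
The product $\ell(x_2,x_3;\alpha)\ell(x_1,x_2;\beta)$ vanishes on $\Lambda$, so its quotient $W$ by $\theta$ is entire. Let $W'=\ell(x_2,x_2';\alpha-\beta,\lambda-\beta)$. After the common factor $\Theta(\lambda-\alpha)\Theta(\lambda-\beta)$ is removed, (\ref{quasi}) gives the same scalar multipliers for $W$ and $W'$, namely $-1$ and $1/(S(\alpha-\lambda)S(\beta-\lambda))$.

Both determinants have simple zeros at $\alpha$ and $\beta$, and no others on $E$. Both matrices have kernel $x_2$ at $\beta$. Both have kernel $x_2'$ at $\alpha$, by (\ref{laxquad}). Hence $WW'^{-1}$ is a holomorphic endomorphism of $V$, that is, a scalar. The same holds for every $j$, and comparing determinants gives the first claim.

The vector $\ell(x_1,x_2;\beta)(x_1,1)^T$ vanishes at $\lambda=0$, so the invertible matrix $W(0)$ maps $x_1$ to the image $x_3$ of $\ell(x_2,x_3;\alpha,0)$. This gives the second claim. Finally, (\ref{omegared}) is non-degenerate, so the $2n$ functions $x_{2j},x_{2j}'$ are independent, and Theorem \ref{liouville} applies.
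\end{proof}

Let $\hat M$ be the double cover of the phase space on which the square root in $T$ is defined. We lift $\Phi$ to $\hat M$ so that $t$ is preserved. In both cases $T$ is a section of $\End V\otimes\mathcal L$ with $\deg\mathcal L=n$, and $d=\det T$ is fixed. The divisor of $d$ is $\sum_i([0]+[\alpha_i])$ for the lifts and $n[\alpha]+n[\beta]$ for the reduction. The space $\mathcal H=H^0(E,\mathcal L)$ has dimension $n$, so the map $t:\hat M\to\mathcal H$ is dominant.

\subsection{The spectral curve and its cubic}

Let $C_t$ be the curve $\mu^2-t\mu+d=0$ in the total space of $\mathcal L$, and let $\iota$ be its involution over $E$. Put $D=t^2-4d$. For a zero $a$ of $d$, let $P_a$ be the point $(\lambda,\mu)=(a,0)$. The words \emph{very general} mean outside a countable union of proper analytic subsets. The following lemma is proved in Appendix \ref{appC}.

\begin{lemma}\label{key}
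For very general $t\in\mathcal H$, the zeros of $D$ are simple and the following hold.

$a)$ Define a symmetric trilinear form on $\mathcal H$ by
\begin{equation}\label{cubic}
\Gamma_t(u,v,w)=\sum_{D(z)=0}\frac{t(z)u(z)v(z)w(z)}{D'(z)^2}.
\end{equation}
If a linear map $B$ of $\mathcal H$ satisfies $\Gamma_t(Bu,v,w)=\Gamma_t(u,Bv,w)$ for all $u,v,w$, then $B$ is scalar.

$b)$ Let $\mathfrak m=\sum m_a[a]$ be a divisor supported on the zeros of $d$ that is not a rational multiple of $\operatorname{div}d$. Then the class of $\sum m_a(P_a-\iota P_a)$ has infinite order.
\end{lemma}

When $D$ has simple zeros, $C_t$ is smooth of genus $n+1$. We use two standard facts. First, the eigenlines of $T$ form a line bundle $\mathcal E_T$ on $C_t$, and the direct image of $\mathcal E_T^{-1}$ is $V^*$, with $\mu$ acting as the transpose of $T$ \cite{BNR}. In particular, the norm of $\mathcal E_T$ is fixed. Second, for a ramified double cover, the line bundles with a given norm form a torsor $\mathcal P_t$ under the Prym variety \cite{Mum}, which here has dimension $n$.

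For the reduction we also mark the point $O\in C_t$ over $\lambda=0$ at which the eigenline is $x_1$. Let $\mathcal B$ be a sufficiently small Zariski open set of values of $t$, or of pairs $(t,O)$ for the reduction. It is irreducible, because in the second case $t(0)=\mu(O)+d(0)/\mu(O)$. Let $\mathcal P\to\mathcal B$ be the smooth projective family with fibres $\mathcal P_t$.

\begin{proposition}\label{linear}
The eigenline bundle defines a birational map from $\hat M$ to $\mathcal P$. On each fibre $\Phi$ acts as a translation, which has infinite order on a very general fibre.
\end{proposition}

\begin{proof}
The bundle $\mathcal E_T$ determines $T$, since $V$ has only scalar automorphisms. For generic $t$, the matrix $T$ has rank one at the zeros of $d$. For the lifts, $x_1$ and $y_1$ are then the kernels of $T(0)$ and $T(\alpha_1)$. We cancel the first factor and repeat, as in \cite{PT}. For the reduction, this procedure and Lemma \ref{diag} give all the $x_{2j}$ and $x_{2j}'$. The point $O$ gives $x_1$, and (\ref{red}) gives the other variables. So the map is generically injective. Both varieties have dimension $2n$ and $\mathcal P$ is irreducible, so it is birational.

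Suppose that $\tilde T=\ell T\ell^{-1}$, with $\ell=\ell(x,y;a)$. Then $\ell$ maps $\mathcal E_T$ to $\mathcal E_{\tilde T}\otimes\mathcal L_a$. This map vanishes exactly at the points over $0$ and $a$ where the eigenline is $\ker\ell$. The zeros are simple, since those of $\det\ell$ are simple and the cover is unramified there. Below we omit the fixed factors pulled back from $E$.

For the lifts, a flip does not change $T$. A shift that moves a site with parameter $a$ adds $P_0+P_a$ to $\mathcal E_T$. So $\Phi$ adds $\sum m_aP_a$, where $\mathfrak m=\sum_\alpha n_\alpha([0]+[\alpha])$. Non-triviality says that $\mathfrak m$ is not a rational multiple of $\operatorname{div}d$.

For the reduction, let $T'$, $O'$ correspond to the image point. By (\ref{laxquad}), the monodromy matrix based at $x_2'$ is
\[
\tilde T=\ell(x_1,x_2';\alpha)\,T\,\ell(x_1,x_2';\alpha)^{-1}=\ell(x_1',x_2';\beta)\,T'\,\ell(x_1',x_2';\beta)^{-1}.
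\]
Both conjugating matrices have image $x_2'$ at $\lambda=0$. So the eigenline of $\tilde T$ is $x_2'$ both at $\iota O$ and at $\iota O'$, and $O'=O$. Also $\ker T(\alpha)=\ker T'(\beta)=x_2'$. Therefore $\mathcal E_T(O+P_\alpha)$ and $\mathcal E_{T'}(O+P_\beta)$ agree, and $\Phi$ adds $P_\alpha-P_\beta$. Here $\mathfrak m=[\alpha]-[\beta]$.

In both cases, the translation $\nu$ satisfies $\nu-\iota\nu=\sum m_a(P_a-\iota P_a)$. By Lemma \ref{key}$b)$, it has infinite order for very general $t$.
\end{proof}

The holomorphic differentials on the Prym variety are $\varpi_v=v\,d\lambda/(2\mu-t)$, with $v\in\mathcal H$. Over a small ball in $\mathcal B$, we write the fibres as quotients of $\mathbb C^n$ by the lattice spanned by $n$ constant vectors and the columns of a symmetric period matrix $\tau(t)$. We regard the derivative $\partial_u\tau$ in a direction $u\in\mathcal H$ as a bilinear form on the differentials.

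Rauch's formula \cite{Rau} states that, if the branch points $z$ move with velocities $\dot z$, this form is a constant multiple of $\sum\dot z\,\Res_z(\varpi_v\varpi_w/d\lambda)$. The formula is local at the ramification points, so it holds over any fixed base curve. In our case $\dot z=-2tu/D'$, and the residue is $2vw/D'$, both evaluated at $z$. Hence
\begin{equation}\label{rauch}
\partial_u\tau(\varpi_v,\varpi_w)=\text{const}\cdot\Gamma_t(u,v,w),
\end{equation}
with a non-zero constant. Thus $\Gamma_t$ is the cubic of \cite{DM}. For Hitchin systems, a residue formula of this kind is given in \cite{Bal}.

\subsection{Proof of Theorem \ref{main}}

\emph{Density of the orbits.} We claim that the very general Prym variety is simple. Over a ball, each integer matrix acting on the period lattice is an endomorphism of the fibre on an analytic subset. So the endomorphisms of a very general fibre extend over the ball. If that fibre were not simple, Poincar\'e's reducibility theorem would split the family, up to isogeny, into a product of two polarised families. The differentials would then split as $\mathcal H'\oplus\mathcal H''$, with $\Gamma_t(\,\cdot\,,\mathcal H',\mathcal H'')=0$ by (\ref{rauch}). The projection onto $\mathcal H'$ would contradict Lemma \ref{key}$a)$.

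An element of infinite order generates a Zariski dense subgroup of a simple abelian variety. By Proposition \ref{linear}, every orbit of $\Phi$ in a very general fibre is therefore dense in that fibre.

The polar set of an invariant rational tensor field on $\mathcal P$ is closed and invariant. Hence it does not meet a very general fibre. Since $\mathcal P\to\mathcal B$ is proper, the tensor field becomes holomorphic after $\mathcal B$ is shrunk. In particular, a rational integral is constant on the fibres, which proves $a)$.

\emph{Invariant 2-forms.} Let $\Omega$ be an invariant rational 2-form. Over a ball, take coordinates $t_a$ on $\mathcal H$ and $\varphi_i$ on $\mathbb C^n$, and write
\[
\Omega=\tfrac12\sum A_{ij}\,d\varphi_i\wedge d\varphi_j+\sum B_{ia}\,d\varphi_i\wedge dt_a+\tfrac12\sum C_{ab}\,dt_a\wedge dt_b .
\]
The coefficients are entire in $\varphi$, and $\Omega$ is unchanged under $\varphi\mapsto\varphi+e(t)$ for every period $e$. We use the following observation. Suppose that an entire function of $\varphi$ changes by a constant under every period, and by zero under the $n$ constant periods. Then its derivatives are periodic, so it is affine, and hence constant.

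First, $A$ is periodic, so it does not depend on $\varphi$. Next, $B_{ia}$ changes by $-\sum_jA_{ij}\partial_ae_j$. So $B$ does not depend on $\varphi$, and $A\,\partial_a\tau=0$ for all $a$. By (\ref{rauch}), each row of $A$ defines a vector $v\in\mathcal H$ with $\Gamma_t(v,\,\cdot\,,\,\cdot\,)=0$. If $v\neq0$, a rank one map with image $\mathbb Cv$ contradicts Lemma \ref{key}$a)$. Thus $A=0$.

Finally, $C_{ab}$ changes by $\sum_i(B_{ia}\partial_be_i-B_{ib}\partial_ae_i)$. So $C$ does not depend on $\varphi$, and these expressions vanish. Regard $B$ as the map of $\mathcal H$ that sends $\partial/\partial t_a$ to $\sum_iB_{ia}d\varphi_i$. By (\ref{rauch}), the vanishing reads $\Gamma_t(Bu,v,w)=\Gamma_t(u,Bv,w)$. By Lemma \ref{key}$a)$, $B$ is scalar.

All this applies to $\omega$ too, and its scalar is non-zero because $\omega$ is non-degenerate. In particular the fibres are Lagrangian. It follows that $\Omega-b\,\omega$ is pulled back from the base, for some function $b$ on the base. The identity
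\[
\Omega\wedge dI_1\wedge\dots\wedge dI_{n-1}=b\,\omega\wedge dI_1\wedge\dots\wedge dI_{n-1}
\]
shows that $b$ is rational on the original phase space, so $b\in\mathcal K$. The coefficients of $\Omega-b\,\omega$ in the basis $dI_i\wedge dI_j$ are then rational and invariant as well. This proves $b)$, the converse being clear.

\emph{Invariant Poisson structures.} The form $\omega$ identifies invariant bivectors with invariant 2-forms. By $b)$, these bivectors are $b\,\pi+\sum c_{ij}X_i\wedge X_j$, with $b,c_{ij}\in\mathcal K$. If $b=0$, the Jacobi identity holds, because the $X_i$ commute and annihilate $\mathcal K$.

If $b\neq0$, complete $I_1,\dots,I_n$ to local Darboux coordinates. The bivector is non-degenerate, and its inverse is $b^{-1}\omega\pm b^{-2}\sum c_{ij}\,dI_i\wedge dI_j$. The Jacobi identity says that this form is closed. The terms that contain the differential of an angle variable give $db=0$, since $n\geq2$. The remaining terms say that $\sum c_{ij}\,dI_i\wedge dI_j$ is closed. This proves $c)$. \qed

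\begin{corollary}\label{cor}
For $n\geq3$, every rational Poisson structure preserved by $\Phi$ assigns to the integrals the same Hamiltonian vector fields as $\pi$, up to one constant factor. Every invariant rational symplectic form has the same volume form as $\omega$, up to a constant factor.
\end{corollary}

Thus $\Phi$ has no rational bi-Hamiltonian structure that generates its integrals by recursion. Also, the form $\sum_j\eta_\beta(x_{2j-1},x_{2j})$ is not invariant for any $n\geq3$, since its Pfaffian is not a constant multiple of that of (\ref{omegared}).

\begin{remark}
The bound $n\geq3$ is sharp. The $(2,2)$ reduction preserves $\omega_2=\eta_\beta(x_1,x_2)+\eta_\beta(x_3,x_4)$ \cite{KT}. The Pfaffian of $\omega_2-b\,\omega$ is $(1-b)^2s_1s_3-b^2s_2s_4$. It does not vanish for any rational function $b$, because $s_1s_2s_3s_4$ is not a square. So $\omega_2-b\,\omega$ is never a multiple of $dI_1\wedge dI_2$.
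\end{remark}

\section{Conclusion}

The following table compares our results with those of \cite{KT}. The sign $\circ$ marks a result obtained there, and \checkmark\ marks a result proved here.

\begin{center}
\begin{tabular}{|l||c|c|c|c|c|c|c|c|}
\hline
 &$H_1$&$H_2$&$H_3$&$Q_1^{\delta=0}$&$Q_1^{\delta=1}$&$Q_2$&$Q_3$&$Q_4$\\ \hline
The lift is Poisson&$\circ$&$\circ$&$\circ$&$\circ$&$\circ$&$\circ$&$\circ$&\checkmark\\
Three-leg bracket is Sklyanin&$\circ$&\checkmark&\checkmark&$\circ$&\checkmark&\checkmark&\checkmark&\checkmark\\
Lifts integrable for all $N$&\checkmark&\checkmark&\checkmark&\checkmark&\checkmark&\checkmark&\checkmark&\checkmark\\
All structures found, $n\geq3$& & & & & & & &\checkmark\\ \hline
\end{tabular}
\end{center}

The classification is proved only for $Q_4$, with fixed lattice parameters. It says nothing about larger spaces of Lax matrices on which the determinant varies, where several brackets are known \cite{Sol}. For the other equations the curve $E$ degenerates, and our argument, which needs compact fibres, does not apply. Since reductions of KdV type can be bi-Hamiltonian \cite{HKQT}, it would be interesting to know at which step of the degeneration a second structure first appears.

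\appendix

\section{Proof of Theorem \ref{liouville} for $H_1$, $H_2$, $H_3$}\label{appH}

Put $m=\lfloor N/2\rfloor$. We construct two commuting families of $m+1$ integrals each, and bound their overlap. We use the notation
\[
\begin{array}{l|c|c|c|c|c|c}
 &(X,Y)&\tilde h=\{X,Y\}&\tilde z&\rho(\lambda)&\zeta(x)&\epsilon\\ \hline
H_1&(x,y)&1&z&\lambda-\alpha&0&0\\
H_2&(x+\alpha,y+\alpha)&X+Y-\alpha&z+\lambda&2(\lambda-\alpha)&1&0\\
H_3&(x/\alpha,y/\alpha)&XY+\delta/\alpha&z/\lambda&\alpha^2/\lambda^2-1&x&1
\end{array}
\]
and we define
\[
f_i=x_{i+1}-y_i,\qquad \tilde f_i=X_i-Y_{i+1},\qquad
c_i=\frac{h_i}{f_{i-1}f_i},\qquad \tilde c_i=\frac{\tilde h_i}{\tilde f_{i-1}\tilde f_i}.
\]

\emph{The trace.} The equation $Q(x,y,z,z_1;\alpha,\lambda)=0$ is equivalent to $(\tilde z-Y)(\tilde z_1-X)+\rho\tilde h=0$. In the variables $\tilde z-Y_i$, the Lax matrices are therefore proportional to $\left(\begin{smallmatrix}\tilde f_i&-\rho_i\tilde h_i\\1&0\end{smallmatrix}\right)$. Up to a factor independent of the fields, we obtain
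\begin{equation}\label{cont}
t(\lambda)=\frac{1}{\sqrt{\tilde c_1\cdots\tilde c_N}}\sum_{A}\prod_{i\in A}\big(-\rho_i(\lambda)\tilde c_i\big),
\end{equation}
where $A$ runs over the subsets of $\mathbb Z/N$ without two neighbouring elements. As $|A|\leq m$, the trace gives at most $m+1$ independent integrals.

\emph{Local invariants.} These three equations have no term $w_1w_2$. So for fixed $w,w_{12}$, the map $w_1\mapsto w_2$ is affine, with some slope $\sigma$. In (\ref{lift}) this gives $u-v=\sigma(x_2-y_1)$. By (\ref{flow}), centred at $x_1$ and at $y_2$, we also have $h(x_1,v;\beta)=\sigma h(x_1,y_1;\alpha)$ and $h(u,y_2;\alpha)=\sigma h(x_2,y_2;\beta)$. A flip thus multiplies $h_i$, $h_{i+1}$, $f_i$ by $\sigma$ and fixes the other $h_j$, $f_j$. Hence it fixes every $c_j$. For $H_1$ we have $\sigma=1$, so it fixes every $f_j$. The shift permutes these functions cyclically.

\emph{Brackets.} We compute on the infinite chain. On the closed chain, the contributions of indices that are congruent modulo $N$ are added. Put $a_i=\zeta(X_i)/\tilde f_i$ and $b_i=\zeta(x_{i+1})/f_i$. From $\{x_i,y_i\}=h_i$ we find
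\begin{gather*}
\{\log f_{i-1},\log f_i\}=-c_i,\qquad \{\log h_i,\log f_i\}=\epsilon-b_i,\qquad \{\log h_{i+1},\log f_i\}=-b_i,\\
\{\log\tilde f_i,\log f_i\}=a_i-b_i,\qquad \{\log\tilde f_i,\log h_i\}=a_i,\qquad \{\log\tilde f_i,\log h_{i+1}\}=a_i-\epsilon .
\end{gather*}
All other brackets of $f_j$ or $h_j$ with $f_i$, $h_i$, $\tilde f_i$ vanish. It follows that $\{c_i,\tilde c_j\}=0$, and that the non-zero brackets among the $c_i$ are those of the Volterra lattice,
\begin{equation}\label{volterra}
\{\log c_i,\log c_{i+1}\}=-(\epsilon+c_i+c_{i+1}),\qquad \{\log c_i,\log c_{i+2}\}=-c_{i+1}.
\end{equation}
The substitution $(x,y)\to(Y,X)$ shows that the $\tilde c_i$ satisfy (\ref{volterra}) with the opposite sign.

If all $c_i$ equal $c$, the matrix (\ref{volterra}) is circulant, with eigenvalues $-(z-z^{-1})(\epsilon+c(2+z+z^{-1}))$, where $z^N=1$. For generic $c$ they vanish only at $z=\pm1$. So the generic corank is at most $2m+2-N$.

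\emph{The equations $H_2$ and $H_3$.} The $c_i$ are independent, and so are the $\tilde c_i$. Indeed, at a generic point of $h_1=\dots=h_N=0$, their differentials are non-zero multiples of the $dh_i$.

On the set where $\tilde c_i=0$ for $i\notin\{1,3,\dots,2m-1\}$, the sum in (\ref{cont}) becomes $\prod_{j=1}^m(1-\rho_{2j-1}\tilde c_{2j-1})$. It has $m$ independent zeros. By Lemma \ref{pole} and Theorem \ref{skl}, the trace gives $m+1$ independent commuting functions of the $\tilde c_i$.

Now take these functions for equal parameters $\alpha_i$, and substitute $c_i$ for $\tilde c_i$. The brackets (\ref{volterra}) do not involve the parameters, so we obtain a second family of $m+1$ independent commuting functions. They are cyclically symmetric in the $c_i$, so they are integrals for all values of the $\alpha_i$. They commute with the first family.

Suppose that a covector lies in the span of the differentials of each family. It is then a combination of the $d\tilde c_i$ whose Hamiltonian vector annihilates all $\tilde c_j$. Such covectors form a space of dimension at most $2m+2-N$. So the two families contain at least $2(m+1)-(2m+2-N)=N$ independent functions.

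\emph{The equation $H_1$.} Here we use the independent linear functions $f_i$, and likewise $\tilde f_i$, in place of $c_i$ and $\tilde c_i$. They satisfy $\{f_i,\tilde f_j\}=0$ and $\{\tilde f_{i-1},\tilde f_i\}=-\{f_{i-1},f_i\}=1$, with corank $2m+2-N$. The trace (\ref{cont}) is a polynomial in the $\tilde f_i$, that of the dressing chain \cite{VS}.

For $0\leq j<N/2$, the coefficient of $\lambda^j$ in $t$ has the leading monomial $\tilde f_1\tilde f_2\cdots\tilde f_{N-2j}$ in the graded lexicographic order. For even $N$ we add $\sum\tilde f_i=\sum f_i$, which is an integral, commutes with all $\tilde f_j$, and has the leading monomial $\tilde f_1$. These $m+1$ monomials are algebraically independent, hence so are the polynomials. Their squares form the first family. The second family and the count are as before. \qed

\section{Proof of Lemma \ref{key}}\label{appC}

The sections $t$ for which $D$ has simple zeros form a connected open set, which is shown below to be non-empty. On it, the failure of $a)$, and the vanishing of a given multiple of the class in $b)$, are closed analytic conditions. So it is enough to show that none of them holds identically.

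Fix $t$ with simple zeros $z_1,\dots,z_n$, different from the zeros of $d$. Replacing $t$ by $t/\sqrt\varepsilon$ is equivalent to replacing $d$ by $\varepsilon d$, up to a constant factor in (\ref{cubic}). For small $\varepsilon\neq0$, the section $D=t^2-4\varepsilon d$ has two simple zeros near each $z_j$, and these are all its zeros.

$a)$ At a zero of $D$ we have $D'=tG$, where $G=2t'-td'/d$. The function $G$ is independent of $\varepsilon$ and does not vanish near $z_j$. So the cubic is
\[
\sum_{j=1}^n\frac1{2\pi i}\oint_{z_j}\frac{uvw\,d\lambda}{(t^2-4\varepsilon d)\,G},
\]
with fixed small circles around the $z_j$. This is holomorphic at $\varepsilon=0$. Its value $\Gamma_0$ there satisfies
\[
F(v,w):=\Gamma_0(t,v,w)=\frac12\sum_{j=1}^n\frac{v(z_j)}{t'(z_j)}\,\frac{w(z_j)}{t'(z_j)} .
\]
The numbers $v(z_j)/t'(z_j)$ are the residues of the elliptic function $v/t$. They identify $\mathcal H/\mathbb Ct$ with the hyperplane of vectors with sum zero, on which the standard bilinear form is non-degenerate. Hence $\ker F=\mathbb Ct$, and $F$ has rank $n-1\geq2$.

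Let $B$ satisfy $\Gamma_0(Bu,v,w)=\Gamma_0(u,Bv,w)$. (Such maps form the centre of the cubic, in the sense of \cite{Har}.) Then $F(Bt,v)=\Gamma_0(t,Bv,t)=0$ for all $v$, so $Bt\in\mathbb Ct$. Subtracting a scalar, we may assume that $Bt=0$. Then $F(Bv,w)=\Gamma_0(v,Bt,w)=0$, so $Bv=l(v)t$ for a linear function $l$. The condition becomes
\[
l(u)F(v,w)=l(v)F(u,w).
\]
If $l\neq0$, then $\ker l\subset\ker F$, and $F$ has rank at most one. This is impossible, so $B=0$. Thus for $\Gamma_0$ the solutions are the scalars. The dimension of the solution space of a linear system is upper semicontinuous, so the same holds for small $\varepsilon$.

$b)$ The function $\mu/\iota^*\mu$ has the divisor $\sum\operatorname{ord}_a(d)(P_a-\iota P_a)$. We may therefore replace $\mathfrak m$ by $2n\,\mathfrak m-(\deg\mathfrak m)\operatorname{div}d$, and assume that $\mathfrak m\neq0$ has degree zero. After passing to a multiple, we have to exclude that $\sum m_a(P_a-\iota P_a)$ is principal for every $t$.

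Suppose that it is. The curves $\mu^2-t\mu+\varepsilon d=0$ form a flat projective family. Its fibre at $\varepsilon=0$ consists of two copies of $E$, namely $\mu=0$ and $\mu=t$, glued at $z_1,\dots,z_n$. The points $P_a=(a,0)$ and $\iota P_a=(a,t(a))$ are smooth points of every fibre, so our divisor defines a line bundle on the family. By semicontinuity, this bundle has a non-zero section on the fibre $\varepsilon=0$.

The bundle has degree zero on both components, so the section vanishes nowhere. Hence there is an elliptic function $f$ with divisor $\mathfrak m$, and the section is given by multiples of $1/f$ and of $f$ on the two components. The gluing conditions give $f(z_1)^2=f(z_2)^2$. But $f$ is non-constant and, up to a factor, independent of $t$. Since $n\geq3$, any generic pair of points of $E$ occurs as $(z_1,z_2)$ for some $t$. This is a contradiction. \qed

\end{document}
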